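\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,enumerate}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}

\newtheorem{theo}{Theorem}[section]
\newtheorem{defini}[theo]{Definition}
\newtheorem{proposi}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{exam}[theo]{Example}

\newcommand{\CM}{{\mathbb C}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\QM}{{\mathbb Q}}
\newcommand{\RM}{{\mathbb R}}
\newcommand{\ZM}{{\mathbb Z}}
\newcommand{\Far}{\overline{[0,1]}_F}
\newcommand{\itv}[1]{\langle #1\rangle}
\newcommand{\ee}{\mathrm{e}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{Two-sided spectral estimates for the Kohmoto model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every nonzero coupling, we determine the Hausdorff distance between any two spectra of the Kohmoto model up to a constant factor. It is comparable to the length of the longest spectral band at the simplest rational between the two frequencies. This sharpens the Lipschitz estimate of Beckus, Bellissard and Thomas and supplies the reverse inequality. It follows that the spectral map has a H\"older continuous inverse. We find the asymptotics of the best exponent at weak and at strong coupling.
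\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main results}

The \emph{Kohmoto model} \cite{KKT83} consists of the operators
\[
(H_{\alpha,V}\psi)(n)=\psi(n-1)+\psi(n+1)+V\chi_{[1-\alpha,1)}(n\alpha \bmod 1)\,\psi(n)
\]
on $\ell^2(\ZM)$, with frequency $\alpha\in[0,1]$ and coupling $V\neq0$. We fix $V$ and write $\sigma_\alpha$ for the spectrum. Spectra are compared in the Hausdorff metric $d_H$.

Bellissard, Iochum and Testard \cite{BIT91} showed that $\alpha\mapsto\sigma_\alpha$ is continuous exactly at the irrationals. Beckus, Bellissard and Thomas \cite{BBT25} resolved the discontinuities by passing to the \emph{Farey space} $\Far$. It arises from $[0,1]$ by adding two points $r_-<r<r_+$ at each rational $r$, with only $0_+$ and $1_-$ added at the ends. For $x\neq y$ in $\Far$, let
\[
x\wedge y:=\text{the rational of least denominator between $x$ and $y$, endpoints included.}
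\]
It is unique unless $\{x,y\}=\{0,1\}$, where we take $0$. If $q_r$ denotes the denominator of $r$, the \emph{Farey metric} is the ultrametric $d_F(x,y)=1/q_{x\wedge y}$. Let $\sigma_{r_\pm}$ be the one-sided limits of the spectra at $r$. Building on \cite{BBC19,BT25}, it is proved in \cite[thm.~1.2]{BBT25} that
\begin{equation}\label{eq:BBT}
d_H(\sigma_x,\sigma_y)\le C(V)\,d_F(x,y),\qquad x,y\in\Far .
\end{equation}
A matching lower bound is given in \cite[thm.~6.2]{BBT25} for $V>4$, $x=r_\pm$, and $y$ in a suitable sequence of rationals. See \cite{Bec26} for a survey. This leaves three questions.

\begin{enumerate}[(Q1)]
\item How large is $d_H(\sigma_x,\sigma_y)$ for an arbitrary pair $x,y$? -- Theorem~\ref{theo-main}
\item Is \eqref{eq:BBT} optimal at $r_\pm$ for all $V\neq0$ and along all sequences? -- Corollary~\ref{cor-main}
\item How stably does the spectrum determine the frequency? -- Theorem~\ref{theo-inverse}
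\end{enumerate}

For rational $r$, the set $\sigma_r$ consists of $q_r$ intervals, called \emph{bands}. Put
\[
\ell(r):=\text{the length of the longest band of }\sigma_r .
\]

\begin{theo}\label{theo-main}
For every $V\ne0$ there is a $C=C(V)\ge1$ such that
\[
\frac1C\,\ell(x\wedge y)\le d_H(\sigma_x,\sigma_y)\le C\,\ell(x\wedge y)
\qquad\text{for all } x\ne y \text{ in }\Far .
\]
\end{theo}

The derivative of a band function in the quasimomentum is at most $2$ in modulus, so $\ell(r)\le2\pi/q_r$. Hence the upper bound contains \eqref{eq:BBT}. The lower bound shows that it can be improved only by a constant factor. From now on, $\lesssim$, $\gtrsim$ and $\asymp$ denote inequalities up to positive constants that depend only on $V$.

\begin{exam}\label{exam-silver}
Let $s_n$ be the convergents of $\alpha=\sqrt2-1$, all of whose partial quotients equal $2$. Then $d_F(\alpha,s_n)\asymp(1+\sqrt2)^{-n}$. For $V\ge20$, Liu, Qu and Wen \cite[lem.~3.7]{LQW14} proved
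\begin{equation}\label{eq:LQW}
\ell(s_n)\le4\big((V-8)/3\big)^{-n}.
\end{equation}
So here Theorem~\ref{theo-main} improves \eqref{eq:BBT} by a power of $d_F$ that tends to infinity with $V$.
\end{exam}

\begin{coro}\label{cor-main}
Let $V\neq0$.
\begin{enumerate}[(a)]
\item The formula $d_V(x,y):=\sup\{\ell(r): r\in\QM\cap[0,1],\ d_F(r,x)\le d_F(x,y)\}$, for $x\neq y$, defines an ultrametric on $\Far$ for which $x\mapsto\sigma_x$ is a bi-Lipschitz embedding.
\item If $r$ is rational, $x\in\{r_-,r_+\}$ and $d_F(x,y)\le1/q_r$, then $d_H(\sigma_x,\sigma_y)\asymp q_r\ell(r)\,d_F(x,y)$.
\item If $r$ is rational and $0<|\alpha-r|<q_r^{-2}$, then $d_H(\sigma_\alpha,\sigma_r)\asymp\ell(r)$.
\end{enumerate}
\end{coro}

The lower bound can also be expressed through the Farey metric alone. Let $\gamma(V)$ be the infimum of all $\gamma$ for which there is a $c>0$ with
\[
d_H(\sigma_x,\sigma_y)\ge c\,d_F(x,y)^{\gamma},\qquad x,y\in\Far .
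\]

\begin{theo}\label{theo-inverse}
For every $V\neq0$ we have $1\le\gamma(V)<\infty$. Moreover,
\[
\gamma(V)=1+O(|V|)\quad\text{as } V\to0,\qquad
\gamma(V)=\frac{\log|V|}{\log(1+\sqrt2)}+O(1)\quad\text{as } |V|\to\infty .
\]
\end{theo}

The main work is the lower bound in Theorem~\ref{theo-main}, where one has to rule out that two different spectra happen to be close. We show that the two edges of a gap move monotonically with the frequency. At a rational $s$, each edge jumps by at least a fixed fraction of the adjacent band of $\sigma_s$. A jump is detected by $d_H$ if the corresponding gaps of $\sigma_x$ and $\sigma_y$ overlap enough. So we look for a gap that overlaps well and borders on two bands of almost maximal length.

The combinatorics of the bands was described by Raymond \cite{Ray95} for $V>4$ and by Band, Beckus and Loewy \cite{BBL26} for all $V\neq0$. Distortion bounds that are uniform in the frequency were obtained in \cite{LQW14} for $V\ge20$. We need such information at all couplings and derive it directly. Apart from standard facts, the proof of Theorem~\ref{theo-main} takes from the literature only the continuity expressed by \eqref{eq:BBT}.

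Section~\ref{sect-background} recalls the trace identities. Band lengths are estimated in Section~\ref{sect-bands}, and the motion of the gaps is studied in Section~\ref{sect-gaps}. Theorem~\ref{theo-main} and Corollary~\ref{cor-main} are proved in Section~\ref{sect-proof}, and Theorem~\ref{theo-inverse} in Section~\ref{sect-inverse}.

\section{A short review of Farey neighbors and traces}\label{sect-background}

All frequencies are rational numbers in $[0,1]$ unless stated otherwise. We put
\[
\lambda:=\sqrt{4+V^2},\qquad M:=2+|V| .
\]

\subsection{Farey neighbors}
Let $\itv{a,b}$ be the set of rationals between $a$ and $b$, endpoints included, in whichever order $a$ and $b$ lie. Reduced fractions $a=p_a/q_a$ and $b=p_b/q_b$ are \emph{neighbors} if $|p_aq_b-p_bq_a|=1$. Then $\itv{a,b}$ consists of the reduced fractions
\[
ma\oplus nb:=\frac{mp_a+np_b}{mq_a+nq_b},\qquad m,n\ge0\text{ coprime}.
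\]
A \emph{step} replaces one endpoint of $\itv{a,b}$ by the mediant $a\oplus b$. Every interior point of $\itv{a,b}$ appears as a mediant after finitely many steps. Every $s\in(0,1)$ is the mediant of a unique pair of neighbors, its \emph{parents}. If $x\wedge y=s\in(0,1)$, then $x$ and $y$ lie strictly between the parents of $s$.

Let $r_0$ be a neighbor of $r$ with $q_{r_0}\le q_r$. We call $r_k:=kr\oplus r_0$, $k\geq0$, a \emph{fan at $r$}. It satisfies $kq_r<q_{r_k}\le(k+1)q_r$, and the sets $\itv{r_k,r_{k+1}}$ cover $\itv{r_0,r}\setminus\{r\}$. Every neighbor of $r$ belongs to a fan at $r$. If $r\in(0,1)$, then $r_0$ is a parent of $r$, and $r_{-1}$ denotes the other parent. If $r\in\{0,1\}$, then $r_{-1}$ is a formal symbol with $q_{r_{-1}}:=0$. In both cases $q_{r_0}+q_{r_{-1}}=q_r$.

\subsection{Traces}
Define
\[
T_0(E)=\begin{pmatrix}E&-1\\1&0\end{pmatrix},\qquad T_1(E)=T_0(E-V),\qquad T_{a\oplus b}=T_bT_a\quad\text{for neighbors }a<b .
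\]
By the standard factorization of Christoffel words \cite{BLRS09}, $T_r$ is the transfer matrix of $H_{r,V}$ over one period. So $t_r:=\tr T_r$ is a real monic polynomial of degree $q_r$, and $\sigma_r=\{z\in\CM:t_r(z)\in[-2,2]\}$. For $r\in\{0,1\}$ put $t_{r_{-1}}:=\tr T_0^{-1}T_1=2$. The identity $\tr AB+\tr A^{-1}B=\tr A\tr B$ gives
\begin{equation}\label{eq:rec}
t_{r_{k+1}}+t_{r_{k-1}}=t_rt_{r_k},\qquad k\ge0 .
\end{equation}
Consequently, $t_{mr\oplus nr_0}$ is a polynomial in $t_r,t_{r_0},t_{r_{-1}}$ that depends only on $(m,n)$. Induction also gives the Fricke--Vogt identity for neighbors $a,b$:
\begin{equation}\label{eq:Fricke}
t_a^2+t_b^2+t_{a\oplus b}^2-t_at_bt_{a\oplus b}=\lambda^2 .
\end{equation}
It says that the commutator of $T_a$ and $T_b$ has trace $2+V^2$. In particular, these matrices have no common eigenvector. Solving \eqref{eq:Fricke} yields
\begin{equation}\label{eq:roots}
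t_{a\oplus b}=\tfrac12t_at_b\pm\sqrt{\tfrac14(t_a^2-4)(t_b^2-4)+V^2}.
\end{equation}
The next lemma is a form of the escape criterion of \cite{Sut87,BIST89}.

\begin{lemma}\label{lem-escape}
Let $a,b$ be neighbors, $s=a\oplus b$ and $E\in\RM$.
\begin{enumerate}[(a)]
\item If $|t_a|,|t_b|\ge2$ at $E$, then $t_at_bt_s>0$ and $|t_s|\ge\max\{|t_a|,|t_b|\}+|V|$ at $E$. Moreover, $|t_x(E)|\ge M$ for all $x$ strictly between $a$ and $b$.
\item We have $\sigma_x\subseteq\sigma_a\cup\sigma_b$ for all $x\in\itv{a,b}$.
\item For every fan at $r$, we have $|t_{r_0}|,|t_{r_{-1}}|\le M$ on $\sigma_r$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The root of larger modulus in \eqref{eq:roots} has the stated sign and size. We show by induction on $q_s$ that this root is $t_s$ and not $t_at_b-t_s$. For $\{a,b\}=\{0,1\}$ the latter equals $2$, which is too small. Otherwise, say $b=a\oplus c$, so that $t_at_b-t_s=t_c$. If $t_c$ were the larger root, then $|t_c|>|t_b|\ge2$. The induction hypothesis for $a,c$ would give $|t_b|>|t_c|$, a contradiction. Iteration proves the last claim and (b).

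(c) This is clear for $r\in\{0,1\}$. Otherwise let $a,b$ be the parents of $r$ and $E\in\sigma_r$. By (b) we may assume $|t_a(E)|\le2$. Solving \eqref{eq:Fricke} for $t_b$ and using Cauchy--Schwarz gives $|t_b|\le\frac12|t_at_r|+\frac12\sqrt{(4-t_a^2)(4-t_r^2)}+|V|\le M$.
\end{proof}

To solve \eqref{eq:rec}, write $t_r=\mu+\mu^{-1}$ with $|\mu|\ge1$ and put
\[
P_\pm:=\tfrac12t_rt_{r_0}-t_{r_{-1}}\pm\tfrac12t_{r_0}(\mu-\mu^{-1}),\qquad U_k:=\mu^{k-1}+\mu^{k-3}+\dots+\mu^{1-k}.
\]
These functions are holomorphic on $\CM\setminus\sigma_r$, where $|\mu|>1$. From \eqref{eq:rec} and \eqref{eq:Fricke} we get
\begin{equation}\label{eq:fan}
(\mu-\mu^{-1})t_{r_k}=P_+\mu^k-P_-\mu^{-k},\qquad
t_{r_k}=P_+U_k+t_{r_0}\mu^{-k},\qquad
P_+P_-=\lambda^2-t_r^2 .
\end{equation}
Exchanging $r_0$ and $r_{-1}$ replaces $P_+$ by $-\mu P_-$.

\section{Spectral bands}\label{sect-bands}

This section compares the band lengths of neighbors, with constants that do not depend on the frequencies.

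\subsection{Distortion}

\begin{lemma}\label{lem-critical}
The polynomial $t_r$ has no critical value in the disc $\{|u|<\lambda\}$.
\end{lemma}

\begin{proof}
We may assume $q_r\ge2$. Suppose $t_r(z)=\pm\lambda$ with $z\notin\RM$. By \eqref{eq:fan}, we have $P_+(z)=0$ after possibly exchanging $r_0$ and $r_{-1}$. Near $z$, the function $P_+\not\equiv0$ is the uniform limit of $(\mu-\mu^{-1})\mu^{-k}t_{r_k}$, which has no zeros there. This contradicts Hurwitz's theorem.

Thus $t_r\pm\lambda$ have only real zeros, and the critical points of $t_r$ are real. A nonconstant real-rooted polynomial $f$ satisfies $(f'/f)'<0$, so $ff''<0$ at each critical point where $f\neq0$. At a critical point with $|t_r|<\lambda$, the choices $f=t_r\pm\lambda$ would give both $t_r''<0$ and $t_r''>0$.
\end{proof}

Hence $t_r$ has $q_r$ univalent inverse branches on this disc. They are real on $(-\lambda,\lambda)$ and have disjoint images. Each branch $f$ defines a band $J=f([-2,2])$, its \emph{center} $E_J:=f(0)$, and an \emph{extended band} $\hat J$, the closure of $f((-\lambda,\lambda))$. Put $\delta_J:=1/|t_r'(E_J)|$. The extended bands cover $\{E\in\RM:|t_r(E)|\le\lambda\}$. For neighbors $a,b$, the identity \eqref{eq:Fricke} shows that $t_a=0$ implies $|t_b|\le\lambda$. Therefore
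\begin{equation}\label{eq:center}
\text{the center of each band of $\sigma_a$ lies in an extended band of $\sigma_b$.}
\end{equation}
Koebe's theorems were applied to Fibonacci traces in \cite{DT07}. The bound $|J|\le4\ee\delta_J$ below goes back to Last \cite{La94}.

\begin{lemma}\label{lem-distortion}
Let $J$ be a band of $\sigma_r$.
\begin{enumerate}[(a)]
\item We have $\delta_J\le|J|\le4\ee\delta_J$, and $|E-E_J|\le\ee\lambda\delta_J$ for $E\in\hat J$.
\item For fixed $\lambda'=\lambda'(V)<\lambda$, we have $|t_r'|\asymp1/|J|$ on $\hat J\cap\{|t_r|\le\lambda'\}$. Both components of $\hat J\setminus J$ have length $\gtrsim|J|$.
\item The function $F(z):=t_r(E_J+\delta_Jz)$ satisfies $|F(z)|\le4|z|$ for $|z|\le\frac12$, and $|F(z)|\le|z|\exp(8|z|+48|z|^2)$ for all $z\in\CM$.
\end{enumerate}
\end{lemma}

\begin{proof}
Koebe's quarter theorem on $\{|u|<2\}$ gives $|F|\le2$ for $|z|\le\frac12$. Hence $|J|\ge\delta_J$, and Schwarz's lemma gives the first part of (c).

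On $\hat J$ the function $h(E)=\log|t_r(E)/(E-E_J)|$ is concave. Since $|t_r|$ grows away from $E_J$, we have $(E-E_J)h'(E)\ge-1$. Thus $h(E_J)\le h(E)+1$, that is, $|E-E_J|\le\ee\delta_J|t_r(E)|$. This proves (a). Now (b) follows from Koebe's distortion theorem on $\{|u|<\lambda\}$.

Finally, write $F(z)=\pm z\prod_i(1-z/z_i)$ with real $z_i$, and put $S_j=\sum_iz_i^{-j}$. Cauchy's estimate for $F(z)/z$ gives $|S_1|\le8$ and $|S_1^2-S_2|\le32$, so $S_2\le96$. It remains to use $|1-w|\le\exp(-\operatorname{Re}w+|w|^2/2)$.
\end{proof}

The first two parts of the next lemma are inequalities of Bernstein--Walsh and Bernstein type.

\begin{lemma}\label{lem-control}
Consider a fan at $r$, let $a\in\{r_0,r_{-1}\}$, and let $J$ be a band of $\sigma_r$.
\begin{enumerate}[(a)]
\item We have $|t_a|\le M(1+|t_r|/2)$ on $\CM$.
\item The oscillation of $t_a$ on $J$ is at most $\pi Mq_a/q_r$.
\item If $x=mr\oplus nr_0$ with $m+n\le R$, and $|E-E_J|\le R|J|$, then $|t_x'(E)|\le C(V,R)/|J|$.
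\end{enumerate}
\end{lemma}

\begin{proof}
Let $g(\mu+\mu^{-1})=\log|\mu|$, $|\mu|\geq1$, be the Green function of $[-2,2]$. The function $g(2t_a/M)-(q_a/q_r)g(t_r)$ is continuous, subharmonic off $\sigma_r$ and bounded at infinity. It vanishes on $\sigma_r$ by Lemma~\ref{lem-escape}~(c). So it is nonpositive, which implies (a).

Evaluate this inequality at $E+i\varepsilon$ with $E$ inside $J$, and let $\varepsilon\to0$. As $g(u)\ge\operatorname{arsinh}(|\operatorname{Im}u|/2)$, we get $|t_a'|/M\le(q_a/q_r)|t_r'|/\sqrt{4-t_r^2}$. Integration gives (b).

By (a) and Lemma~\ref{lem-distortion}~(c), the traces $t_r,t_{r_0},t_{r_{-1}}$ are bounded in terms of $V$ and $R$ on the disc $|z-E_J|\le(R+1)|J|$. The same then holds for $t_x$, and Cauchy's estimate gives (c).
\end{proof}

\subsection{Bands along a fan}
We parametrize a band $J$ of $\sigma_r$ by $E(\theta)$, $\theta\in[0,\pi]$, where $t_r(E(\theta))=2\cos\theta$. By Lemma~\ref{lem-distortion}~(b),
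\begin{equation}\label{eq:speed}
|E'(\theta)|\asymp|J|\sin\theta .
\end{equation}

\begin{lemma}\label{lem-phase}
Put $\varrho=\sqrt{V^2+4\sin^2\theta}$. For each fan at $r$ there is a smooth $\phi$ on $(0,\pi)$ such that $\psi_k(\theta):=k\theta+\phi(\theta)$ satisfies
\[
t_{r_k}(E(\theta))=\frac{\varrho}{\sin\theta}\sin\psi_k(\theta),\qquad
\Big|\psi_k'-\frac{q_{r_k}}{q_r}\Big|\le\frac{\lambda|V|}{\varrho^2}\le\frac{\lambda}{|V|},\qquad k\geq0 .
\]
\end{lemma}

\begin{proof}
For $\mu=\ee^{i\theta}$ we have $P_-=\overline{P_+}$. So \eqref{eq:fan} gives $P_+=\varrho\,\ee^{i\phi}$ and the first formula.

Let $\nu=(\lambda+|V|)/2>1$ and $Q=\nu\mu-(\nu\mu)^{-1}$. Then $Q\neq0$ for $|\mu|\ge1$. For $\mu=\ee^{i\theta}$ we have $Q=|V|\cos\theta+i\lambda\sin\theta$, so $|Q|=\varrho$ and $(\arg Q)'=\lambda|V|/\varrho^2$. The function
\[
u=\log|P_+/Q|-(q_{r_0}/q_r)\log|\mu|
\]
is subharmonic off $\sigma_r$, bounded above at infinity, and tends to $0$ at $\sigma_r$. Hence $u\le0$. In the complex variable $\theta$ near $(0,\pi)$, this means $u\le0$ for $\operatorname{Im}\theta<0$ and $u=0$ for real $\theta$. The Cauchy--Riemann equations give $\phi'\le q_{r_0}/q_r+\lambda|V|/\varrho^2$.

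Exchanging $r_0$ and $r_{-1}$ replaces $\phi$ by $\pi+\theta-\phi$, and $q_{r_0}/q_r$ by $1-q_{r_0}/q_r$. The same argument then gives the opposite bound.
\end{proof}

\begin{proposi}\label{prop-compare}
For every fan at $r$ and all $k\ge1$,
\[
\frac{\ell(r)}{700\,\lambda k}\le\ell(r_k)\lesssim\frac{\ell(r)}k .
\]
In particular, $q_a\ell(a)\asymp q_b\ell(b)$ for all neighbors $a,b$.
\end{proposi}

\begin{proof}
\underline{Lower bound:} Let $J$ be a longest band of $\sigma_r$. On the disc $|z-E_J|\le\delta_J/(4k)$ we have $|t_r|\le1/k$ and $|t_{r_0}|,|t_{r_{-1}}|\le\frac32M$. So \eqref{eq:rec} gives $|t_{r_k}|\le\frac32M(1+1/k)^k<5M$ there. By \eqref{eq:center}, $E_J\in\hat I$ for a band $I$ of $\sigma_{r_k}$.

If $|E_I-E_J|\le\delta_J/(8k)$, Cauchy's estimate gives $\delta_I\ge\delta_J/(40Mk)$. Otherwise Lemma~\ref{lem-distortion}~(a) gives $\ee\lambda\delta_I\ge\delta_J/(8k)$. Since $M\le\sqrt2\lambda$, in both cases $|I|\ge\delta_J/(60\lambda k)\ge|J|/(700\lambda k)$.

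\underline{Upper bound:} Let $I$ be any band of $\sigma_{r_k}$, and choose a band $J$ of $\sigma_r$ with $E_I\in\hat J$. If $|I|\ge|J|$, then $|E_J-E_I|\le\ee\lambda|I|$. As $r$ is a parent of $r_k$, Lemma~\ref{lem-control}~(c) then gives $1/|J|\le|t_r'(E_J)|\lesssim1/|I|$. Thus $|I|\lesssim|J|$ always holds, and we may assume that $k$ is large in terms of $V$.

By Lemma~\ref{lem-control}~(b), $t_r$ oscillates by at most $\pi M/k$ on $I$. Put $\lambda_1=(2+\lambda)/2$. If $|t_r|\le\lambda_1$ somewhere on $I$, then $|t_r|\le(\lambda_1+\lambda)/2$ on $I$. In this case $I\subseteq\hat J$ and $|t_r'|\asymp1/|J|$ on $I$, whence $|I|\lesssim|J|/k$.

Otherwise $\lambda_1\le|t_r|\le M$ on $I$. Then $|\mu|\ge\mu_1>1$ on $I$, with $\mu_1=\mu_1(V)$, and $t_{r_0},P_\pm$ are bounded by Lemma~\ref{lem-control}~(a). From $|t_{r_k}|\le2$ and \eqref{eq:fan} we get $|P_+|\lesssim\mu_1^{-k}$, and then $|\lambda^2-t_r^2|\lesssim\mu_1^{-k}$. So $\log|t_r|$ oscillates by $\lesssim\mu_1^{-k}$ on $I$. On the other hand,
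\[
-(\log|t_r|)''\ge(E-E_J)^{-2}\gtrsim|J|^{-2}\quad\text{on }I,
\]
so this oscillation is $\gtrsim|I|^2/|J|^2$. Hence $|I|\lesssim\mu_1^{-k/2}|J|\lesssim|J|/k$.
\end{proof}

\section{Spectral gaps}\label{sect-gaps}

\subsection{Monotonicity of the edges}
We count bands by rotation numbers, as in \cite{JM82,DS83}. Identify the real projective line with $\RM/\ZM$ through the angle divided by $\pi$. Orient it so that the actions of $T_0(E)$ and $T_1(E)$ are nondecreasing in $E$. Lift them, continuously in $E$, to homeomorphisms $F_0,F_1$ of $\RM$ that map a common bounded interval into itself when $E$ is very negative. Composition gives a lift $F_r$ of $T_r$. Let $N_r(E)$ be its translation number.

By oscillation theory, $N_r$ is continuous, constant on gaps, and increases strictly from $i-1$ to $i$ on the $i$-th band. On $\sigma_r$ we have $t_r=2\cos\pi(q_r-N_r)$. Where $N_r$ is an integer, $|t_r|\geq2$ and $t_r$ has the sign $(-1)^{q_r-N_r}$. For $i\in\ZM$, we have $N_r>i$ if and only if $F_r(\xi)>\xi+i$ for all $\xi$, and likewise for $<$.

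\begin{proposi}\label{prop-additive}
Let $a,b$ be neighbors, $x=ma\oplus nb$, $i,j\in\ZM$, and let $\bowtie$ be one of $<,\le,\ge,>$. If $N_a(E)\bowtie i$ and $N_b(E)\bowtie j$, then $N_x(E)\bowtie mi+nj$.
\end{proposi}

\begin{proof}
By induction it suffices to treat $x=a\oplus b$. The maps $F_aF_b$ and $F_bF_a$ are conjugate, so the roles of $a$ and $b$ are symmetric. The strict relations follow by composition. We treat $\le$; the case $\geq$ is analogous.

If one inequality is strict, say $N_b<j$, choose $\xi$ with $F_a(\xi)\le\xi+i$. Then $F_bF_a(\xi)<\xi+i+j$, so $N_x\le i+j$.

If $N_a=i$ and $N_b=j$, choose $\xi$ with $F_a(\xi)=\xi+i$. Since $|F_b(\xi)-\xi-j|<1$, we get $|N_x-i-j|\le1$. By Lemma~\ref{lem-escape}~(a), $N_x$ is an integer with the parity of $i+j$. Hence $N_x=i+j$.
\end{proof}

Applying this at the two ends of an interval gives the following.

\begin{coro}\label{cor-hull}
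Let $a,b$ be neighbors. An interval that contains band number $i+1$ of $\sigma_a$ and band number $j+1$ of $\sigma_b$ contains the bands of $\sigma_{ma\oplus nb}$ with numbers $mi+nj+1,\dots,mi+nj+m+n$.
\end{coro}

\begin{defini}
Let $a,b$ be neighbors. A \emph{label} on $\itv{a,b}$ is a function $\chi(ma\oplus nb)=mi+nj$ with integers $0\le i\le q_a$ and $0\le j\le q_b$. It selects for each $x\in\itv{a,b}$ the gap $G(x)=(E^-(x),E^+(x))$ of $\sigma_x$ on which $N_x=\chi(x)$. This gap may be unbounded.
\end{defini}

\begin{coro}\label{cor-monotone}
For every label, $E^-$ and $E^+$ are monotone on $\itv{a,b}$. In particular, $G(x)\cap G(y)\subseteq G(z)$ whenever $z\in\itv{x,y}\subseteq\itv{a,b}$.
\end{coro}

\begin{proof}
We have $E\le E^+(x)$ if and only if $N_x(E)\le\chi(x)$. By Proposition~\ref{prop-additive}, the value of $E^+$ at a mediant lies between its values at the parents. Induction gives monotonicity. The proof for $E^-$ is the same.
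\end{proof}

\subsection{Jumps at rational points}
Given a label, let $J^-(s)$ and $J^+(s)$ be the bands of $\sigma_s$ immediately to the left and right of $G(s)$, when they exist.

\begin{lemma}\label{lem-jump}
Consider a fan $(s_k)$ at $s$, a label on $\itv{s_0,s}$, and $x\in\itv{s_0,s}\setminus\{s\}$.
\begin{enumerate}[(a)]
\item If $E^+(s_0)\le E^+(s)<\infty$, then $E^+(s)-E^+(x)\gtrsim|J^+(s)|$.
\item If $E^-(s_0)\ge E^-(s)>-\infty$, then $E^-(x)-E^-(s)\gtrsim|J^-(s)|$.
\item If $G(s)$ is bounded, then the hypothesis of (a) or of (b) holds.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Put $J=J^+(s)$. By monotonicity, $E^+(x)\le E^+(s_k)\le E^+(s)=\min J$ for large $k$. Let $B=[E',\min J]$ with $\min\hat J<E'<\min J$. On $B$ we have $2\le|t_s|<\lambda$. So in \eqref{eq:fan}, $\mu$ is real, $|U_k|\ge k$, and $P_+$ is continuous without zeros. Hence $|t_{s_k}|\to\infty$ uniformly on $B$, and the point $E^+(s_k)\in\sigma_{s_k}$ is not in $B$ for large $k$. It follows that $E^+(x)\le\min\hat J$. Now use Lemma~\ref{lem-distortion}~(b). The proof of (b) is symmetric.

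(c) Otherwise $\overline{G(s)}\subseteq G(s_0)$. Then $T_{s_0}$ is hyperbolic on $\overline{G(s)}$ and has a continuous eigendirection $\xi(E)$ there. The function $F_s(\xi)-\xi-\chi(s)$ is $\le0$ at $E^-(s)$, since $N_s<\chi(s)$ to the left of this point. Likewise it is $\ge0$ at $E^+(s)$. At a zero of this function, $T_{s_0}$ and $T_s$ have a common eigenvector, which is impossible.
\end{proof}

\begin{proposi}\label{prop-criterion}
Let $x\neq y$ and $s=x\wedge y$.
\begin{enumerate}[(a)]
\item We have $d_H(\sigma_x,\sigma_y)\gtrsim\min\{|J|:J\text{ a band of }\sigma_s\}$.
\item If $s$ has parents $a,b$ and $G(s)$ is bounded for a label on $\itv{a,b}$, then
\[
d_H(\sigma_x,\sigma_y)\gtrsim\min\big\{|G(x)\cap G(y)|,\ |J^-(s)|,\ |J^+(s)|\big\}.
\]
\end{enumerate}
\end{proposi}

\begin{proof}
We may assume $x\neq s$. Choose the fan at $s$ with $x\in\itv{s_0,s}$.

(a) On $\itv{0,1}$, the function $\min\sigma_z$ is $E^+(z)$ for the label $0$, and $\max\sigma_z$ is $E^-(z)$ for the label $q_z$. Both are monotone in the same direction, because $\sigma_1=\sigma_0+V$. If they are nondecreasing in the direction from $s_0$ to $s$, then Lemma~\ref{lem-jump}~(a) bounds $\min\sigma_y-\min\sigma_x\ge\min\sigma_s-\min\sigma_x$ from below. Otherwise Lemma~\ref{lem-jump}~(b) bounds $\max\sigma_x-\max\sigma_y$ from below.

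(b) By Lemma~\ref{lem-jump}~(c) and symmetry, we may assume $E^+(s)-E^+(x)\gtrsim|J^+(s)|$. Monotonicity then gives $E^+(y)\ge E^+(s)$. If $G(x)\cap G(y)\neq\emptyset$, the point $E^+(x)\in\sigma_x$ lies in $G(y)$. Its distance to $E^-(y)$ is at least $|G(x)\cap G(y)|$, and its distance to $E^+(y)$ is $\gtrsim|J^+(s)|$.
\end{proof}

\subsection{Overlapping gaps}
A \emph{round} is a sequence of consecutive steps in which each of the two endpoints is replaced at least once. The next proposition produces overlapping gaps near a prescribed place within a bounded number of rounds. Its Step~3 is a version of Goldman's trace reduction \cite{Go03}.

\begin{proposi}\label{prop-overlap}
Put $\eta=(\lambda-2)/2$ and $n_0=2+\lceil\pi/\eta\rceil$. Let $a_0,b_0$ be neighbors, and let $W$ be an interval containing a band $J$ of $\sigma_{a_0}$ and a band $I$ of $\sigma_{b_0}$. Suppose that $\itv{a,b}$ arises from $\itv{a_0,b_0}$ by $n_0$ rounds, and put $s=a\oplus b$. Then there is a label on $\itv{a_0,b_0}$ such that
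\begin{enumerate}[(a)]
\item $G(s)$ is bounded, and all points of $J^-(s)\cup G(s)\cup J^+(s)$ are within $\ell(a_0)+\ell(b_0)$ of $W$;
\item $|t_a|,|t_b|\ge M$ at some point of $G(a)\cap G(b)$.
\end{enumerate}
\end{proposi}

\begin{proof}
\underline{Step 1:} We choose the label. After possibly exchanging $a_0$ and $b_0$, we have $\min J<\max I$. Consider pairs of bands $J'$ of $\sigma_{a_0}$ and $I'$ of $\sigma_{b_0}$ with $\min J\le\min J'<\max I'\le\max I$. Choose one for which $(\min J',\max I')$ is shortest. This open interval meets no band of $\sigma_{a_0}$ other than $J'$ and no band of $\sigma_{b_0}$ other than $I'$.

Take the label with $E^+(a_0)=\min J'$ and $E^-(b_0)=\max I'$. If $J',I'$ have numbers $i+1,j+1$ and $s=ma_0\oplus nb_0$, then $\chi(s)=mi+nj+n$ with $m,n\ge1$. By Corollary~\ref{cor-hull}, the convex hull of $J'\cup I'$ contains $J^\pm(s)$. This proves (a).

Let $\itv{a_l,b_l}$, $0\le l\le L$, be the intervals met during the first $n_0-1$ rounds, with $a_l$ on the side of $a_0$. It suffices to show that $\overline{G(a_L)}$ meets $\overline{G(b_L)}$. Indeed, $a$ and $b$ lie strictly between $a_L$ and $b_L$, so (b) holds at a common point by Proposition~\ref{prop-additive} and Lemma~\ref{lem-escape}~(a).

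Assume that these closures are disjoint. Both $E^-$ and $E^+$ are nondecreasing from $a_0$ to $b_0$, so $E^+(a_L)<E^-(b_L)$. Fix $E$ strictly between these two points, avoiding the zeros of all $t_{a_l},t_{b_l}$. Put $\rho_z=N_z(E)-\chi(z)$. By monotonicity, $\rho_{a_l}>0>\rho_{b_l}$ for all $l\le L$.

\underline{Step 2:} After the first round, $|\rho_{a_l}|,|\rho_{b_l}|<1$. The choice of $J',I'$ gives $\rho_{a_0}\le1$ and $\rho_{b_0}\ge-1$. By Proposition~\ref{prop-additive}, these bounds persist for all $l$. If $a_l$ is replaced, then $\rho_{b_l}>-1$, since otherwise the mediant would have $\rho\le0$. This strict bound also persists by Proposition~\ref{prop-additive}. In the same way, $\rho_{a_l}<1$ holds once $b_l$ has been replaced.

\underline{Step 3:} Consider a later step, with mediant $z=a_l\oplus b_l$. Put $\alpha=\pi\rho_{a_l}$ and $\beta=-\pi\rho_{b_l}$, both in $(0,\pi)$. Multiply each $T_x$ by $(-1)^{q_x-\chi(x)}$. This is compatible with products and turns $T_{a_l},T_{b_l}$ into matrices $A,B$ with the nonzero traces $2\cos\alpha$ and $2\cos\beta$. Their traces and rotation numbers show that they are conjugate in $SL_2(\RM)$ to the rotations by $\alpha$ and $-\beta$. Thus
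\[
A=\cos\alpha+\sin\alpha\,R_1,\qquad B=\cos\beta-\sin\beta\,R_2,
\]
where $R_1,R_2$ are conjugates of the same quarter turn $R$. Since $\tr(RgRg^{-1})=-\tr gg^{T}<0$ for $g\in SL_2(\RM)$, we have $\frac12\tr AB>\cos\alpha\cos\beta$. This fixes the sign in \eqref{eq:roots}:
\[
\cos\pi\rho_z=\tfrac12\tr AB=\cos\alpha\cos\beta+\sqrt{\sin^2\alpha\sin^2\beta+V^2/4}\ \ge\ \cos(\alpha-\beta)+\eta .
\]
Hence $\pi|\rho_z|\le|\alpha-\beta|-\eta\le\max\{\alpha,\beta\}-\eta$. So $\max\{\alpha,\beta\}$ never increases, and it drops by at least $\eta$ in each round. This cannot happen $n_0-2$ times.
\end{proof}

\section{Spectral estimates}\label{sect-proof}

Throughout this section, $K=K(V)\ge10(1+\lambda/|V|)$ is a sufficiently large integer. By Lemma~\ref{lem-phase},
\begin{equation}\label{eq:slope}
0.9\,l\le\psi_l'\le1.1\,l\qquad\text{for } l\ge K .
\end{equation}

\subsection{The upper bound}

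\begin{proposi}\label{prop-upper}
For rationals $x\neq y$ we have $d_H(\sigma_x,\sigma_y)\lesssim\ell(x\wedge y)$.
\end{proposi}

\begin{proof}
Put $s=x\wedge y$. If $q_s\le2$, use $d_H(\sigma_x,\sigma_y)\le|V|$. Otherwise $s=r_{k+1}$ for some fan and some $k\ge1$, and $x,y$ lie strictly between $r$ and $r_k$. By Lemma~\ref{lem-escape}~(b), Proposition~\ref{prop-compare} and symmetry in $x,y$, it suffices to prove
\[
\dist(E,\sigma_y)\lesssim\ell(r)/k\qquad\text{for }E\in\sigma_r\cup\sigma_{r_k}.
\]

First let $E\in\sigma_r$. Choose $j\ge k$ with $y\in\itv{r_j,r_{j+1}}$. There is a band $I$ of $\sigma_{r_j}$ with $|E-E_I|\lesssim\ell(r)/j$. For $j\ge K$ this follows from Lemma~\ref{lem-phase}, \eqref{eq:slope} and \eqref{eq:speed}. For $j<K$ it follows from \eqref{eq:center} and Proposition~\ref{prop-compare}. Next, $E_I$ lies in an extended band of $\sigma_{r_{j+1}}$. The union of $I$ with this extended band is an interval of length $\lesssim\ell(r)/j$, and it meets $\sigma_y$ by Corollary~\ref{cor-hull}.

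Now let $E$ lie in a band $I$ of $\sigma_{r_k}$. We have $|I|\lesssim\ell(r)/k$, so the first case applies if $I$ meets $\sigma_r$. Otherwise $N_r$ is a constant integer on $I$, while $N_{r_k}$ rises from one integer to the next. By Proposition~\ref{prop-additive}, $N_y$ is not constant on $I$. Thus $I$ meets $\sigma_y$.
\end{proof}

\subsection{The lower bound along a long fan}
Proposition~\ref{prop-overlap} will handle runs of bounded partial quotients. Large partial quotients need a separate argument.

Fix a fan at $r$ and parametrize a longest band of $\sigma_r$ by $E(\theta)$. We work at small $\theta$, where the amplitude in Lemma~\ref{lem-phase} is large. Put
\[
\theta_0=\frac1{80(1+\pi/|V|)},\qquad h=\lceil4\pi/\theta_0\rceil,\qquad\theta_1=\frac1{4h}<\theta_0 .
\]
The integer $K$ is taken large in terms of these constants. By \eqref{eq:speed}, $|E'|\asymp\ell(r)$ on $[\theta_1,4\theta_0]$. Write $\|\psi\|=\dist(\psi,\pi\ZM)$. Since $\psi_{l+1}=\psi_l+\theta$ and $|\sin\psi|\ge\frac2\pi\|\psi\|$, Lemma~\ref{lem-phase} shows for $0<\theta\le4\theta_0$ that
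\begin{equation}\label{eq:sign}
\|\psi_l(\theta)\|>\tfrac1{20}\ \Longrightarrow\ t_{r_l},t_{r_{l+1}}\text{ have modulus $>2$ and the sign of $\sin\psi_l(\theta)$ at }E(\theta).
\end{equation}

\begin{lemma}\label{lem-far}
Let $k\ge K$, $j\ge k+h$, $y\in\itv{r_k,r_{k+1}}$ and $x\in\itv{r_j,r_{j+1}}$. Then $d_H(\sigma_x,\sigma_y)\gtrsim\ell(r)/k$.
\end{lemma}

\begin{proof}
Consider the zeros of $\sin\psi_j$ in $[2\theta_0,3\theta_0]$. Consecutive ones are at most $\pi/(0.9j)$ apart, and together they span an interval of length at least $\theta_0/2$. At each of them, $\|\psi_k\|=\|(j-k)\theta\|$.

Let $f=\psi_k$ if $j\ge2k$, and $f(\theta)=(j-k)\theta$ otherwise. By \eqref{eq:slope}, $f$ increases by at most $2\pi/3$ from one zero to the next. In total it increases by at least $2\pi$. So $\|\psi_k(\theta_*)\|=\|f(\theta_*)\|\ge\pi/6$ at some zero $\theta_*$.

At $\theta_*\pm\frac1{10j}$, the number $\psi_j-\psi_j(\theta_*)$ lies in $\pm[0.09,0.11]$. By \eqref{eq:sign}, the energies with $|\theta-\theta_*|\le\frac1{10j}$ contain a band of $\sigma_{r_j}$ and a band of $\sigma_{r_{j+1}}$. By Corollary~\ref{cor-hull} they contain a point of $\sigma_x$.

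For $|\theta-\theta_*|\le\frac1{5k}$ we have $\|\psi_k\|\ge\pi/6-0.22>\frac1{20}$. These energies avoid $\sigma_{r_k}\cup\sigma_{r_{k+1}}\supseteq\sigma_y$. So the point of $\sigma_x$ has distance $\gtrsim\ell(r)/k$ from $\sigma_y$.
\end{proof}

\begin{lemma}\label{lem-near}
Let $k\ge K$ and let $x\neq y$ lie in $\itv{r_k,r_{k+h}}$. Suppose $s=x\wedge y$ equals $mr_k\oplus nr_{k+1}$ with $n\ge1$ and $m+n\le R$. Then $d_H(\sigma_x,\sigma_y)\ge c\,\ell(r)/k$ with $c=c(V,R)>0$.
\end{lemma}

\begin{proof}
Choose $\theta_*\in[2\theta_1,3\theta_1]$ with $\sin\psi_k(\theta_*)=1$. Let $G_0$ be the interval of energies with $|\theta-\theta_*|\le\frac1{10k}$. For these $\theta$ and $k\le l\le k+h$,
\[
|\psi_l(\theta)-\psi_k(\theta_*)|\le0.11+4h\theta_1=1.11 .
\]
So $t_{r_l}>2$ on $G_0$ by \eqref{eq:sign}, and $N_{r_l}\equiv q_{r_l}\pmod2$ there.

On $G_0$ we have $i-1<N_r<i$ for an integer $i$. For $k\le l<k+h$, Proposition~\ref{prop-additive} gives $N_{r_{l+1}}-N_{r_l}\in\{i-1,i\}$. This difference has the parity of $q_r$, so it does not depend on $l$. Define a label on $\itv{r,r_k}$ by letting $\chi(r)$ be this difference and $\chi(r_k)$ the value of $N_{r_k}$ on $G_0$. Then $G_0\subseteq G(r_k)\cap G(r_{k+h})$, and Corollary~\ref{cor-monotone} gives
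\[
G_0\subseteq G(x)\cap G(y)\subseteq G(s),\qquad|G_0|\gtrsim\ell(r)/k .
\]

By \eqref{eq:slope} and \eqref{eq:sign}, each of $E([\theta_1,2\theta_1])$ and $E([3\theta_1,4\theta_1])$ contains bands of $\sigma_{r_k}$ and $\sigma_{r_{k+1}}$, hence a band of $\sigma_s$. So $G(s)$ is bounded and $J^\pm(s)\subseteq E([\theta_1,4\theta_1])$. On this interval, $t_r,t_{r_k},t_{r_{k+1}}$ are bounded and have $\theta$-derivatives $\lesssim k$, by Lemma~\ref{lem-phase}. Since $t_s$ is one of finitely many polynomials in them, $|dt_s/d\theta|\le C(V,R)k$. Thus $|J^\pm(s)|\ge c(V,R)\ell(r)/k$. The parents of $s$ lie in $\itv{r,r_k}$, so Proposition~\ref{prop-criterion}~(b) finishes the proof.
\end{proof}

\subsection{The lower bound in general}

\begin{proposi}\label{prop-lower}
For rationals $x\neq y$ we have $d_H(\sigma_x,\sigma_y)\gtrsim\ell(x\wedge y)$.
\end{proposi}

\begin{proof}
Put $s=x\wedge y$, $L_0=n_0K$ and $R=2^{L_0+1}$. By Proposition~\ref{prop-criterion}~(a), we may discard a finite set of values of $s$ that depends only on $V$. So we may assume that the steps
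\[
\itv{0,1}=\Delta_0\supset\Delta_1\supset\dots\supset\Delta_L=\itv{a,b}
\]
leading to the parents $a,b$ of $s$ satisfy $L\ge L_0$. Consider only the $\Delta_l$ with $l\ge L-L_0$. An endpoint $r$ of one of them is joined to $s$ by at most $L_0+1$ passages to a neighbor. Proposition~\ref{prop-compare} therefore gives
\begin{equation}\label{eq:back}
\ell(s)\lesssim\ell(r)\,q_r/q_s .
\end{equation}

Call $\Delta_l$ \emph{unbalanced} if the denominator of one endpoint exceeds $K$ times that of the other. Then $\Delta_l=\itv{r,r_k}$ for a fan at $r$ and some $k\ge K$. In this case $q_s>kq_r$, so by \eqref{eq:back} it suffices to prove $d_H(\sigma_x,\sigma_y)\gtrsim\ell(r)/k$.

\underline{Case 1:} $\Delta_L=\itv{r,r_k}$ is unbalanced. Then $s=r_{k+1}$, and we may assume $y\in\itv{r_k,r_{k+1}}$ and $x\in\itv{r_{k+1},r}\setminus\{r\}$. If $x\in\itv{r_k,r_{k+h}}$, use Lemma~\ref{lem-near}. Otherwise use Lemma~\ref{lem-far}.

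\underline{Case 2:} The last unbalanced interval is $\Delta_l=\itv{r,r_k}$ with $L-L_0\le l<L$. Since $\itv{r,r_{k+1}}$ is unbalanced, $\Delta_{l+1}=\itv{r_k,r_{k+1}}$. This set contains $x$ and $y$, and Lemma~\ref{lem-near} applies.

\underline{Case 3:} None of these intervals is unbalanced. Then no endpoint survives $K$ consecutive steps, so the last $L_0$ steps form $n_0$ rounds. Write $\Delta_{L-L_0}=\itv{r,r_0}$ with $q_{r_0}\le q_r\le Kq_{r_0}$. By Proposition~\ref{prop-compare}, $\ell(r_0)\lesssim\ell(r)$.

Let $J$ be a longest band of $\sigma_r$, and let $I$ be a band of $\sigma_{r_0}$ with $E_J\in\hat I$. Apply Proposition~\ref{prop-overlap} with $W=J\cup\hat I$. All points of $J^-(s)\cup G(s)\cup J^+(s)$ then have distance $\lesssim\ell(r)$ from $E_J$. On the $\ell(r)$-neighborhood of this interval, Lemma~\ref{lem-control}~(c) gives
\[
|t_a'|,\ |t_b'|,\ |t_s'|\lesssim1/\ell(r).
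\]
Hence $|J^\pm(s)|\gtrsim\ell(r)$. Moreover, $|t_a|,|t_b|\ge2+|V|$ at a point of $G(a)\cap G(b)\subseteq G(s)$. Therefore $|G(x)\cap G(y)|\ge|G(a)\cap G(b)|\gtrsim\ell(r)$. Proposition~\ref{prop-criterion}~(b) and \eqref{eq:back} give the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo-main}]
Propositions~\ref{prop-upper} and \ref{prop-lower} cover rational $x,y$. For general $x\neq y$ in $\Far$, choose rationals $x_n\to x$ and $y_n\to y$ in the Farey metric. Once $d_F(x_n,x)<d_F(x,y)$, either $x_n=x$ or no fraction of denominator at most $q_{x\wedge y}$ lies between $x_n$ and $x$, endpoints included. The same holds for $y_n$. So $x_n\wedge y_n=x\wedge y$ for large $n$, and \eqref{eq:BBT} allows us to pass to the limit.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor-main}]
(a) The number $d_V(x,y)$ depends only on the smallest closed $d_F$-ball containing $x$ and $y$, and it grows with this ball. So $d_V$ is an ultrametric. The ball contains $s=x\wedge y$. It remains to show $\ell(r)\lesssim\ell(s)$ for every other rational $r$ in it. This is clear if $q_s=1$. Otherwise $r\wedge s=r_+\wedge s=s$ and $r\wedge r_+=r$, so
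\[
\ell(r)\lesssim d_H(\sigma_r,\sigma_{r_+})\le d_H(\sigma_r,\sigma_s)+d_H(\sigma_s,\sigma_{r_+})\lesssim\ell(s).
\]

(b) Let $y\neq x$ and $s=x\wedge y$. Then $q_s\ge q_r$, and no fraction of denominator at most $q_s$ lies strictly between $r$ and $s$. So $s$ equals $r$ or is a neighbor of $r$. Proposition~\ref{prop-compare} gives $\ell(s)\asymp q_r\ell(r)/q_s$.

(c) Every other fraction of denominator at most $q_r$ has distance at least $q_r^{-2}$ from $r$. Hence $\alpha\wedge r=r$.
\end{proof}

\section{The optimal exponent of the inverse map}\label{sect-inverse}

Every rational occurs as some $x\wedge y$. By Theorem~\ref{theo-main}, $\gamma(V)$ is therefore the infimum of all $\gamma$ with $\inf_sq_s^\gamma\ell(s)>0$.

Given $s$, define $z_0,\dots,z_d=s$ backwards: let $z_{n-1}$ be a parent of $z_n$ of least denominator, and stop at $z_0\in\{0,1\}$. Then $\kappa_n:=q_{z_{n+1}}/q_{z_n}\ge2$. For $n\ge1$ we have $q_{z_{n+1}}=kq_{z_n}+q'$, where $q'$ is the denominator of a parent of $z_n$. Since $q_{z_{n-1}}\le q'<q_{z_n}$, it follows that $k\ge2$. Consequently,
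\begin{equation}\label{eq:silver}
\kappa_n\ge2+1/\kappa_{n-1},\qquad q_s\ge(1+\sqrt2)^{d-1}.
\end{equation}

\begin{lemma}\label{lem-weak}
There are absolute constants $V_0,c,C>0$ such that $q_s\ell(s)\ge c\,(1+C|V|)^{-d}$ whenever $0<|V|\le V_0$.
\end{lemma}

\begin{proof}
All $O$-constants in this proof are absolute. We construct intervals $W_0\supseteq\dots\supseteq W_d$ with $W_n\subseteq\sigma_{z_n}$. Write $t_{z_n}=2\cos\vartheta_n$ on $W_n$, with $\vartheta_n\in[0,\pi]$, and let $w_n$ be the length of $\vartheta_n(W_n)$. We require
\[
\sin\vartheta_n\ge\tfrac1{200}\text{ on }W_n,\qquad w_n\ge0.9,\qquad w_n\ge1\text{ if $n=0$ or }\kappa_{n-1}\ge2.4 .
\]
Let $W_0$ be given by $\vartheta_0\in[\pi/3,2\pi/3]$.

Suppose $W_n$ has been constructed. Since $z_{n+1}$ belongs to a fan at $z_n$, Lemma~\ref{lem-phase} gives $t_{z_{n+1}}=2A\sin\psi$ on $W_n$, where
\[
A=1+O(V^2),\qquad\frac{dA}{d\vartheta_n}=O(V^2),\qquad\frac{d\psi}{d\vartheta_n}=\kappa_n+O(|V|).
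\]
For small $V_0$, the interval $\psi(W_n)$ has length at least $0.99\kappa_nw_n$. It therefore contains an interval of length $\min\{0.99\kappa_nw_n/2,\pi\}-0.02$ on which $\|\psi-\pi/2\|\ge0.01$. Let $W_{n+1}$ be the preimage of this interval. On $W_{n+1}$ we have $|t_{z_{n+1}}|<2$ and
\[
\sin\vartheta_{n+1}=|\cos\psi|\,(1+O(V^2))\ge\tfrac1{200},\qquad\Big|\frac{d\vartheta_{n+1}}{d\psi}\Big|=1+O(V^2).
\]
Hence $w_{n+1}\ge0.99\,(\min\{0.99\kappa_nw_n/2,\pi\}-0.02)$.

If $\kappa_n\ge2.4$, then $\kappa_nw_n\ge2.16$, and so $w_{n+1}\ge1$. If $\kappa_n<2.4$, then \eqref{eq:silver} forces $n=0$ or $\kappa_{n-1}>2.5$. In this case $w_n\ge1$, and so $w_{n+1}\ge0.9$. This completes the construction.

By the chain rule, $|d\vartheta_d/dE|\le q_s(1+C|V|)^d$ on $W_d$. Since $w_d\ge0.9$ and $\ell(s)\ge|W_d|$, the claim follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo-inverse}]
The bound $\ell(s)\le2\pi/q_s$ gives $\gamma(V)\ge1$. Applying the lower bound of Proposition~\ref{prop-compare} along $z_0,\dots,z_d$ gives $q_s\ell(s)\ge4(700\lambda)^{-d}$. By \eqref{eq:silver},
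\[
\gamma(V)\le1+\frac{\log(700\lambda)}{\log(1+\sqrt2)}\qquad\text{for all }V\neq0 .
\]
In the same way, Lemma~\ref{lem-weak} gives $\gamma(V)\le1+\log(1+C|V|)/\log(1+\sqrt2)$ for $|V|\le V_0$.

Finally, $H_{\alpha,-V}$ is unitarily equivalent to $-H_{\alpha,V}$, so $\gamma(-V)=\gamma(V)$. For $|V|\ge20$, the estimate \eqref{eq:LQW} in Example~\ref{exam-silver} yields
\[
\gamma(V)\ge\frac{\log\big((|V|-8)/3\big)}{\log(1+\sqrt2)} .\qedhere
\]
\end{proof}

\end{document}
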